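\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\mathsf{s}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Optimal reconstruction of the von~Neumann entropy from R\'enyi entropies for Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how accurately the von~Neumann entropy density of a shift-invariant quasi-free Fermionic state is fixed by its R\'enyi densities of orders $2,\dots,n$. Over all such states, the least worst-case error of any reconstruction rule is asymptotic to $\kappa/n^2$, where $\kappa\approx0.227$. For thermal states with one-particle energies at most $U$ times the temperature, it is $n^{-1-2\sqrt{1+\pi^2/U^2}+o(1)}$. We also give closed-form upper and lower bounds on the entropy that differ by at most $4/(n(n+1))$.

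\medskip
\noindent{\bf Keywords:} R\'enyi entropy, Fermionic systems, optimal recovery, polynomial approximation, M\"obius inversion
\end{abstract}

\section{Introduction}

Replica calculations and multi-copy measurements give access to R\'enyi entropies of integer order, whereas thermodynamics requires the von~Neumann entropy. Since only finitely many orders are ever available, one would like to know how much they reveal, with errors that survive the thermodynamic limit.

Fannes and Van~Ryn~\cite{FV} studied this question for shift-invariant quasi-free Fermionic states. They showed, by the Stone--Weierstrass theorem, that the integer R\'enyi densities determine the von~Neumann density. They also optimised linear approximations numerically, with guaranteed errors $0.35$, $0.19$, $0.12$, $0.08$ and $0.03$ for highest order $n=2,3,4,5$ and $11$. They obtained no convergence rate or optimality statement, and they noted that their approximations are not one-sided and that the coefficients have no simple formula.

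Later methods include the generating function of D'Hoker, Dong and Wu~\cite{DDW} and the stabilised analytic continuation of~\cite{Vij,Raj}. The second of these gives a linear estimator in closed form, and \cite{Raj} also locates the complex singularities that can obstruct continuation. For free Fermions there is a convergent series of lower bounds built from different data, the charge cumulants~\cite{Song}. When the data are moments, the problem reduces to polynomial approximation of $x\log x$, as used in~\cite{WBS,WY,JVHW}. R\'enyi densities are not moments of the one-particle spectrum, and to our knowledge the optimal rate for them has not been determined.

Let $e_n(U)$ be the least worst-case error of any rule, linear or not, that estimates the von~Neumann density $\s_q$ from the R\'enyi densities $\s_q(2),\dots,\s_q(n)$. The worst case is over states with one-particle modular energies at most $U$, so $U=\infty$ means no restriction. Ibragimov~\cite{Ibr} proved the existence of the limit
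\begin{equation}\label{kappa}
\kappa=\lim_{n\to\infty}n^2\min_{\deg p\le n}\ \max_{0\le x\le1}|x\log x-p(x)| .
\end{equation}
Its value is approximately $0.227$, see~\cite{JVHW}. Our results are the following.

\begin{theorem}\label{t1}
$\displaystyle\lim_{n\to\infty}n^2e_n(\infty)=\kappa$.
\end{theorem}

\begin{theorem}\label{t2}
For every $0<U<\infty$,
\[
e_n(U)=n^{-1-2\sqrt{1+\pi^2/U^2}+o(1)}\qquad(n\to\infty).
\]
\end{theorem}

\begin{theorem}\label{t3}
For $2\le k\le n$ put
\[
\gamma_{n,k}=\frac{(-1)^k\,4^{1-k}}{n(n+1)(k+1)}\binom{n+k}{2k}\binom{2k}{k}^2 .
\]
Every shift-invariant quasi-free state satisfies
\[
0\le\s_q-\sum_{k=2}^n\gamma_{n,k}\,\s_q(k)\le1-\sum_{k=2}^n\gamma_{n,k}\le\frac4{n(n+1)} .
\]
\end{theorem}

By Theorem~\ref{t2}, convergence is never exponential, however high the temperature. The additive $1$ in the exponent arises in the proof as twice the abscissa of the critical line of the Riemann zeta function. The Riemann hypothesis is not assumed: a classical density estimate suffices.

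Section~\ref{s2} fixes the setting, and Section~\ref{s3} turns reconstruction into an approximation problem. Sections~\ref{s4} and~\ref{s5} prove Theorems~\ref{t1} and~\ref{t2}. Section~\ref{s6} contains the explicit scheme.

\section{Fermions on a lattice}\label{s2}

A shift-invariant, gauge-invariant quasi-free state on the CAR algebra over $\ell^2(\mathbb Z^d)$ is specified by a measurable symbol $q:[0,1]^d\to[0,1]$, the Fourier transform of its two-point function. Its modular energy is
\[
h=\Bigl|\log\frac q{1-q}\Bigr|\in[0,\infty].
\]
For the Gibbs state with dispersion relation $\epsilon$, chemical potential $\epsilon_F$ and inverse temperature $\beta$, we have $h=\beta|\epsilon-\epsilon_F|$. The entropy densities are~\cite{FV}
\[
\s_q(\alpha)=\int_{[0,1]^d}\varphi_\alpha(h(\mathbf x))\,d\mathbf x,\qquad \s_q=\s_q(1),
\]
where
\begin{align*}
\varphi_\alpha(u)&=\frac{\alpha\log(1+e^{-u})-\log(1+e^{-\alpha u})}{\alpha-1}\quad(\alpha\ne1),\\
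\varphi_1(u)&=\log(1+e^{-u})+\frac u{e^u+1}.
\end{align*}
These functions are continuous on $[0,\infty]$. For $0<U\le\infty$ we define
\begin{equation}\label{en}
e_n(U)=\inf_{\Psi:\mathbb R^{n-1}\to\mathbb R}\ \sup_{q:\ h\le U}\bigl|\s_q-\Psi(\s_q(2),\dots,\s_q(n))\bigr| .
\end{equation}

\section{R\'enyi entropies and polynomials}\label{s3}

Let $V_n=\operatorname{span}\{1,\varphi_2,\dots,\varphi_n\}$. The first step is the standard duality of optimal recovery~\cite{MR}.

\begin{lemma}\label{l1}
The number $e_n(U)$ is the distance from $\varphi_1$ to $V_n$ in $C[0,U]$, and an affine rule attains it. For $U<\infty$ it is unchanged if \eqref{en} is restricted to Gibbs states of finite-range hopping Hamiltonians.
\end{lemma}

\begin{proof}
Call the distance $\varepsilon$. Integrating a best approximation gives an affine rule with error at most $\varepsilon$. Conversely, if $\varepsilon>0$, the Hahn--Banach theorem gives a signed measure of total variation one that annihilates $V_n$ and integrates $\varphi_1$ to $\varepsilon$. It has mass zero, so it is half the difference of two probability measures. Each of them is the distribution of some $h$, namely its quantile function in the first momentum coordinate. The two states have the same R\'enyi data and their entropies differ by $2\varepsilon$. Hence $e_n(U)\ge\varepsilon$.

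For the last claim, consider the convex set of vectors $(\s_q(1),\dots,\s_q(n))$ with $h\le U$. Move the two vectors just found slightly towards a common relative interior point. It then suffices to realise each relative interior point with a trigonometric polynomial $h$.

Such a point is interior to a simplex of full dimension in the set. Concatenating rescaled copies of the functions $h$ for its vertices parametrises the simplex by an $L^1$-continuous family. The Fej\'er means of this family take values in $[0,U]$ and converge in $L^1$, uniformly on the simplex. They thus define continuous maps of the simplex into its affine hull that tend uniformly to the identity. By Brouwer's theorem these maps eventually attain the given point.
\end{proof}

We use the step function introduced in~\cite{FV},
\[
H(t)=\sum_{1\le j\le t}\frac{(-1)^{j+1}}j .
\]
It satisfies $0\le H\le1$, $H(j)\ge1/j$ for integers $j\ge1$, and $H(t)\to\log2$. For $R\in L^1(0,\infty)$ put
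\begin{equation}\label{T}
(\T R)(u)=\int_0^\infty H(t/u)R(t)\,dt=\sum_{j\ge1}\frac{(-1)^{j+1}}j\int_{ju}^\infty R(t)\,dt .
\end{equation}
This extends continuously to $u\in[0,\infty]$, and $\|\T R\|_\infty\le\|R\|_1$. Summing the series gives
\begin{equation}\label{fk}
\varphi_k=\T f_k,\qquad f_1=te^{-t},\qquad f_k=\frac k{k-1}(e^{-t}-e^{-kt})\quad(k\ge2).
\end{equation}
Write $x=e^{-t}$. The possible error functions $E\in\varphi_1-V_n$ are therefore exactly the functions $\text{const}+\T R$ with
\begin{equation}\label{R}
R=x\bigl(-\log x+p(x)\bigr),\qquad\deg p\le n-1,\quad p(1)=0 .
\end{equation}
Equivalently, let $\mathcal D_n$ consist of the functions $-x\log x+p(x)$ with $\deg p\le n$. Taking $R=xD'(x)$, the error functions are
\begin{equation}\label{ED}
E_D(u)=D(0)+\sum_{j\ge1}\frac{(-1)^{j+1}}j\bigl(D(e^{-ju})-D(0)\bigr),
\end{equation}
with $D\in\mathcal D_n$ and $D'(1)=0$.

Below, $L=\log n$, and the constants $C,c>0$ do not depend on $n$. We use the classical theorems of Jackson and Bernstein on polynomial approximation~\cite{DL}. We also use the Markov and Bernstein inequalities on $[0,1]$: if $\deg p\le m$, then
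\[
|p'(x)|\le\|p\|_\infty\min\Bigl\{2m^2,\frac m{\sqrt{x(1-x)}}\Bigr\}.
\]

\section{Reconstruction for arbitrary symbols}\label{s4}

We prove Theorem~\ref{t1} by localising the error near $x=n^{-2}$, where the terms of \eqref{ED} can be separated. Define polynomials of degree $m-1$ by
\[
\lambda_m(\sin^2\vartheta)=\Bigl(\frac{\sin m\vartheta}{m\sin\vartheta}\Bigr)^2 .
\]
Then $\lambda_m(0)=1$ and $0\le\lambda_m(x)\le\min\{1,(m^2x)^{-1}\}$ on $[0,1]$. With $m=\lfloor n/2\rfloor$ put
\[
D_0(x)=-\int_x^1\lambda_m(v)^2\Bigl(1-\frac xv\Bigr)dv,\qquad\text{so that}\qquad D_0'(x)=\int_x^1\lambda_m(v)^2\frac{dv}v .
\]
We have $D_0\in\mathcal D_n$, $D_0(1)=D_0'(1)=0$, and
\begin{equation}\label{D0}
|D_0|\le\frac{Cn^{-2}}{1+n^2x},\qquad0\le D_0'\le\log\frac1x,\qquad xD_0'\le Cn^{-2}e^{-|t-2L|/2}.
\end{equation}

Fix a small $\delta>0$, and set $l=\lceil\delta n\rceil$ and $\Lambda=(1-x)^2\lambda_l^2$. For $D_1\in\mathcal D_n$ define
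\[
D_1^\sharp=D_0+\Lambda(D_1-D_0)\in\mathcal D_{n+2l}.
\]
This function and its derivative vanish at $1$. Markov's inequality gives $0\le1-\Lambda\le8l^2x$. Hence, for large $n$ and an absolute constant $C_0$,
\begin{equation}\label{loc}
|D_1^\sharp|\le\Lambda|D_1|+C_0\delta^2n^{-2}.
\end{equation}

\paragraph{Upper bound.}
Choose $D_1$ of least uniform norm and let $D=D_1^\sharp$. By \eqref{kappa} and \eqref{loc},
\[
\|D\|_\infty\le(\kappa+C_0\delta^2+o(1))n^{-2}.
\]
The polynomial $D_1-D_0$ is $O(n^{-2})$. Bernstein's inequality, applied to it and to $\lambda_l$, gives
\[
\bigl|x\,(\Lambda(D_1-D_0))'\bigr|\le Cn^{-1}\sqrt x\,\lambda_l(x).
\]
Together with \eqref{D0}, this shows that $R=xD'$ satisfies $|R(t)|\le C_\delta n^{-2}e^{-|t-2L|/2}$. So the integral of $|R|$ outside the window $|t-2L|\le\sqrt L$ is $o(n^{-2})$. Also $\int_0^\infty R=-D(0)$.

If $u\le3\sqrt L$, then $H(t/u)=\log2+o(1)$ on the window, and
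\[
E_D(u)=(1-\log2)D(0)+o(n^{-2}).
\]
If $u>3\sqrt L$, there is a $j\ge1$ such that, on the window, $H(t/u)$ equals $H(j-1)$ for $t<ju$ and $H(j)$ for $t\ge ju$. Then
\[
E_D(u)=(1-H(j))D(0)+\frac{(-1)^{j+1}}jD(e^{-ju})+o(n^{-2}).
\]
Since $1-H(j)+1/j\le1$, in both cases $|E_D(u)|\le\|D\|_\infty+o(n^{-2})$, uniformly in $u$. This bounds $e_{n+2l}(\infty)$. As $e_n$ is non-increasing, letting $\delta\to0$ gives $\limsup n^2e_n(\infty)\le\kappa$.

\paragraph{Lower bound.}
Let $E_D$ be optimal, with norm $\varepsilon=O(n^{-2})$. Put $A=D-D(0)$ and $G(x)=E_D(-\log x)-D(0)$. Since $D(0)=E_D(\infty)$, we have $|G|\le2\varepsilon$.

Fix $0<b<1$ and let $M=\max_{[0,b]}|A|$. Markov's inequality bounds $|A(x)|$ on $[0,b]$ by $Cn^2(M+1)\sqrt x$, and \eqref{ED} gives a bound of the same form for $|G(x)|$. We may therefore invert \eqref{ED}. With $\mu$ the M\"obius function,
\[
A(x)=\sum_{j\ge1}b_jG(x^j),\qquad b_j=\sum_{2^im=j}\frac{\mu(m)}m,\qquad|b_j|\le\frac32 .
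\]
For $C$ large enough, the terms with $j>CL$ sum to at most $n^{-3}(M+1)$. The other terms sum to $O(\varepsilon L)$. Hence $M=O(n^{-2}L)$.

Now take $D_1(x)=D(bx)/b\in\mathcal D_n$, which is $O(n^{-2}L)$ on $[0,1]$. Markov's inequality for $D_1-D_0$, with \eqref{D0}, gives
\[
|A(x)|\le Cx\bigl(L+\log(1/x)\bigr)\qquad(0<x\le b).
\]
For $x\le n^{-3/2}$, the terms $j\ge2$ of \eqref{ED} at $e^{-u}=bx$ thus total $O(n^{-3}L)$, and so $|D_1(x)|\le\varepsilon/b+o(n^{-2})$. For $x\ge n^{-3/2}$ we have $\Lambda\le C_\delta/n$, and so $\Lambda|D_1|=o(n^{-2})$. Applying \eqref{kappa} to $D_1^\sharp$ and using \eqref{loc},
\[
\frac\kappa{(1+2\delta)^2}\le\frac1b\liminf n^2e_n(\infty)+C_0\delta^2 .
\]
Letting $\delta\to0$ and $b\to1$ proves Theorem~\ref{t1}.\qed

\section{Reconstruction at non-zero temperature}\label{s5}

Fix $U<\infty$ and $0<\delta<1/4$, and put
\[
a=\pi/U,\qquad\sigma=\tfrac12+\delta .
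\]
Constants may depend on these and on other fixed parameters, and $n$ is large. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. We write $\theta$ for the Euler operator $u\,d/du$, whatever the name of the variable, and $\tilde f(s)=\int_0^\infty f(u)u^{s-1}du$.

\subsection{A M\"obius sum}

Sums of dilations are inverted by $1/\zeta$, as in the Nyman--Beurling approach to the Riemann hypothesis~\cite{Beu}. We remove the relevant zeros off the critical line with a differential operator.

Choose $1<\gamma<\gamma'$ with $\gamma'(1-\delta^2)<1$, and set $T=L^{\gamma'}$. Let
\[
P(s)=\prod_\rho(s-\rho),
\]
where $\rho$ runs, with multiplicity, over the zeros of $\zeta$ with $\Re\rho>(1+\delta)/2$ and $|\Im\rho|\le T+1$. This is a real polynomial, equal to $1$ if there are no such zeros. Let $N$ be its degree.

Carlson's theorem~\cite[Thm.~9.17]{Tit} states that, for fixed $\sigma_0\in(1/2,1)$ and any $\epsilon>0$, there are $O(T^{4\sigma_0(1-\sigma_0)+\epsilon})$ zeros with real part above $\sigma_0$ and height at most $T$. Hence $N=O(L^{1-c})$. Consequently
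\begin{equation}\label{small}
(CT)^N=n^{o(1)},\qquad\text{and}\qquad\exp(-cT^{1/\gamma})\text{ is negligible}.
\end{equation}

Call $f$ \emph{regular of size $B$} if $|\theta^jf|\le BC^{j+1}j^{\gamma j}$ for all $j\ge0$. Such Gevrey bounds have three standard properties.
\begin{itemize}
\item Regular cut-off functions exist~\cite[\S\S1.3--1.4]{Hor}, and multiplying by them preserves regularity.
\item A holomorphic function bounded by $B$ on a fixed complex neighbourhood of a compact interval in $(0,\infty)$ is regular of size $B$ on that interval.
\item If $f$ is regular of size $B$ and supported in a fixed compact subset of $(0,\infty)$, then $|\tilde f(s)|\le CB\exp(-c|\Im s|^{1/\gamma})$ in vertical strips. This follows by repeated integration by parts.
\end{itemize}

\begin{lemma}\label{l2}
Let $f$ be smooth and supported in a fixed compact subset of $(0,\infty)$. Suppose that, for $\sigma\le\Re s\le3/2$, we have $|\tilde f(s)|\le B$ and
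\[
|\tilde f(s)|\le Bn^C\exp(-c|\Im s|^{1/\gamma})\qquad\text{when }|\Im s|\ge T .
\]
Put $g=P(-\theta)f$ and $S(u)=\sum_j\mu(j)g(ju)$, where the sum is over all $j\ge1$ or over odd $j\ge1$. Then for fixed $i$ and $K$, and all $u>0$,
\[
|\theta^iS(u)|\le B\bigl(n^{o(1)}u^{-\sigma}+n^{-K}u^{-3/2}\bigr).
\]
\end{lemma}

\begin{proof}
By~\cite[Thms.~9.2 and 9.6(B)]{Tit}, for $0\le\Re s\le2$ and $|\Im s|\ge2$,
\[
\log|\zeta(s)|=\sum_{|\Im(s-\rho)|\le1}\log|s-\rho|+O(\log|\Im s|),
\]
where the sum over zeros has $O(\log|\Im s|)$ terms. Consider the rectangle $\sigma\le\Re s\le3/2$, $|\Im s|\le T$. There, each zero in the sum is either a root of $P$ or at distance at least $\delta/2$ from $s$. Also $\zeta$ has no zeros in the part with $|\Im s|\le2$. So $P/\zeta$ is holomorphic on the rectangle and bounded by $T^C(3T)^N=n^{o(1)}$.

Mellin inversion gives
\[
\theta^iS(u)=\frac1{2\pi\mathrm i}\int_{\Re s=3/2}(-s)^i\frac{P(s)}{\zeta(s)}\tilde f(s)u^{-s}\,ds .
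\]
For odd $j$ there is an additional bounded factor $(1-2^{-s})^{-1}$. Move the part $|\Im s|\le T$ of the contour to $\Re s=\sigma$, where it contributes $Bn^{o(1)}u^{-\sigma}$. By \eqref{small}, the horizontal segments contribute a negligible multiple of $B(u^{-\sigma}+u^{-3/2})$. So do the tails, since for $|\Im s|\ge T$
\[
\log|P(s)|\le N\log(3|\Im s|)=o(|\Im s|^{1/\gamma}).\qedhere
\]
\end{proof}

\subsection{The upper bound}

Put $a_-=(1-\delta)a$, $U_+=\pi/a_->U$, and $\eta=(2-2\delta)\sqrt{1+a_-^2}$. We construct $R=R_0-R_1$ that is negligibly far from the form \eqref{R}. The function $\T R_0$ will be within $O(n^{-\eta})$ of a constant on $[0,U]$, and $R_1$ will gain almost another factor $n^{-1}$.

\paragraph{A first approximation.}
Consider the even function
\[
b(t)=e^{-t}\log(1+e^t)+e^t\log(1+e^{-t})-1=x\bigl(t+b_*(x)\bigr),
\]
where $b_*(z)=\log(1+z)+(\log(1+z)-z)/z^2$ is holomorphic off $(-\infty,-1]$. The Mellin transform $\pi/(s\sin\pi s)$ of $\log(1+x)$ yields
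\[
\hat b(y)=\int_{\mathbb R}b(t)e^{-\mathrm iyt}dt=\frac{2\pi y}{(1+y^2)\sinh\pi y}>0 .
\]
Let $J$ be the largest even integer not exceeding $L$, and define
\[
W(y)=\cos\Bigl((2-2\delta)L\sqrt{y^2-a_-^2}\Bigr)\Bigl(\frac{\sin\delta y}{\delta y}\Bigr)^J .
\]
This is an even entire function of exponential type at most $(2-\delta)L$, with $W(\mathrm i)\ge n^\eta/2$. On the real line, $|W|\le1$ outside $[-a_-,a_-]$ and $W\ge0$ inside. The contribution of $|y|\le L^{-1/2}$ shows that $\int\hat bW\to\infty$. Therefore
\[
v=\frac{\int y^2\hat bW\,dy}{\int\hat bW\,dy}\in[-o(1),\,a_-^2+o(1)].
\]
The function
\[
\Omega(y)=\frac{(v-y^2)W(y)}{(v+1)W(\mathrm i)}
\]
satisfies $\Omega(\mathrm i)=1$, $\int\hat b\,\Omega=0$ and $\|\Omega\|_1\le n^C$. For real $|y|\ge a_-$,
\begin{equation}\label{Om}
|\Omega(y)|\le Cn^{-\eta}(1+y^2)\min\{1,(\delta|y|)^{-J}\}.
\end{equation}

By the Paley--Wiener theorem, $\Omega=\hat\omega$ for a real even function $\omega$, supported in $|\tau|\le(2-\delta)L$ and bounded by $n^C$. Put $R_0=b*\omega$. Then $R_0$ is even and $R_0(0)=0$. Since $\int\omega(\tau)e^\tau d\tau=\Omega(\mathrm i)=1$,
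\[
\frac{R_0}x+\log x=\int\omega(\tau)e^\tau\bigl(b_*(e^\tau x)-\tau\bigr)\,d\tau .
\]
The right side is holomorphic and bounded by $n^C$ for $|x|\le2$ and $\Re x\ge-n^{\delta-2}/2$. This region contains the Bernstein ellipse of $[0,1]$ with parameter $1+n^{\delta/2-1}$. So $R_0/x+\log x$ is uniformly within a negligible distance of a polynomial of degree at most $n-1$.

Let $Z(u)=\T R_0(u)-\T R_0(0)$. Differentiating \eqref{T} and applying Poisson summation gives
\begin{equation}\label{poi}
Z'(u)=\sum_{j\ge1}(-1)^jR_0(ju)=\frac1u\sum_{\substack{m\ge1\\ m\text{ odd}}}(\hat b\,\Omega)\Bigl(\frac{\pi m}u\Bigr).
\end{equation}
Let $u\le U_+$. By \eqref{Om} and the decay of $\hat b$, the terms of the last expression total $O(n^{-\eta})$ in absolute value. Those with $\pi m/u\ge e/\delta$ total $O(n^{-\eta-1})$. This covers all terms when $u\le u_1:=\min\{\pi\delta/e,U/2\}$. It also covers all terms with $m>m_0:=eU_+/(\pi\delta)$.

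Let $Z_1$ be the primitive, vanishing at $u_1$, of the part $m\le m_0$ of \eqref{poi}. It is $O(n^{-\eta})$ on $[u_1/2,U_+]$. On a fixed complex neighbourhood of this interval it is holomorphic and bounded by $n^C$. Take a regular cut-off $\chi_1$ supported in $(u_1/2,U_+)$ and equal to $1$ on $[u_1,U]$. Then
\begin{equation}\label{Z1}
|Z-\chi_1Z_1|\le Cn^{-\eta-1}\qquad\text{on }[0,U].
\end{equation}

\paragraph{The correction.}
On $(0,3U]$ define
\[
f_*(u)=\frac{\chi_1(u)Z_1(u)}u,\qquad g_*(u)=-\sum_{i\ge1}2^{-i}f_*(2^{-i}u).
\]
The sum has boundedly many non-zero terms, and $g_*(u)-2g_*(2u)=f_*(u)$ for $u\le U$. The function $g_*$ vanishes below $u_1$, is $O(n^{-\eta})$, and is regular of size $n^C$.

We solve $P(-\theta)f=g_*$ with $f=0$ below $u_1$ by composing, up to sign, the $N$ operators
\[
(\theta+\rho)^{-1}g(u)=\int_0^u(u'/u)^\rho g(u')\frac{du'}{u'} .
\]
These commute with $\theta$ and their kernels are bounded by $1$. Their product has norm at most $\log^N(3U/u_1)/N!\le3U/u_1$ on $[u_1,3U]$. So the real function $f$ satisfies the same bounds as $g_*$.

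Multiply $f$ by a regular cut-off that equals $1$ on $(0,2U]$ and vanishes near $3U$, keeping the name $f$. Lemma~\ref{l2} now applies with $B=Cn^{-\eta}$, and $g=P(-\theta)f$ equals $g_*$ on $(0,2U]$. Take $S$ as in the lemma, summing over all $j$. It vanishes beyond $3U$, and
\begin{equation}\label{Sb}
|\theta^iS(t)|\le n^{-\eta+o(1)}t^{-\sigma}\qquad(t\ge n^{-2},\ i\text{ fixed}).
\end{equation}
M\"obius inversion gives $\sum_jS(ju)=g(u)$. Hence, for $u\le U$,
\[
\sum_{j\ge1}(-1)^{j+1}S(ju)=g(u)-2g(2u)=f_*(u).
\]

Let $t_0=n^{\delta-2}$, and let $\psi$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Put
\[
S_1(t)=\psi(t/t_0)S(t),\qquad R_1=-(tS_1)' .
\]
By \eqref{T}, $\T R_1(u)=u\sum_j(-1)^{j+1}S_1(ju)$. For $t_0\le u\le U$ this is exactly $\chi_1Z_1$. For $u<t_0$ we have $\chi_1Z_1=0$. Bounding the alternating sum by the total variation, and using \eqref{Sb},
\begin{equation}\label{R1}
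|\T R_1(u)|\le t_0\|S_1'\|_1\le n^{-\eta+o(1)}t_0^{1-\sigma}\qquad(u<t_0).
\end{equation}

It remains to approximate $R_1/x$ by a polynomial. Put $x=\cos^2\vartheta$ with $0\le\vartheta\le\pi/2$. On the support of $R_1$, we have $\vartheta\ge c\sqrt{t_0}$, $\vartheta$ stays away from $\pi/2$, and $|\partial_\vartheta^i\log t|\le C_i\vartheta^{-i}$ for $i\ge1$. By \eqref{Sb}, the $i$-th derivative of $R_1/x$ in $\vartheta$ is $O(n^2t_0^{-i/2})$. Jackson's theorem for even $\pi$-periodic functions gives a polynomial in $x$ of degree at most $n-1$ with error $O(n^{2-i\delta/2})$. As $i$ is arbitrary, the best error is negligible.

For $R=R_0-R_1$ we thus have a polynomial $p$ negligibly far from $R/x+\log x$. Since $R(0)=0$, the value $p(1)$ is negligible. Replacing $p$ by $p-p(1)$ gives a function of the form \eqref{R} at negligible $L^1$ distance from $R$. Lemma~\ref{l1}, \eqref{Z1} and \eqref{R1} now imply
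\[
e_n(U)\le n^{-\eta-(2-\delta)(1/2-\delta)+o(1)} .
\]
Letting $\delta\to0$ proves the upper bound in Theorem~\ref{t2}.

\subsection{The lower bound}

Let $E\in\varphi_1-V_n$ be arbitrary and put $\varepsilon=\max_{[0,U]}|E|$. All estimates below are uniform in $E$. Sums over $m$ in this subsection run over positive odd integers. We have
\begin{gather*}
\varphi_\alpha(u)=\log2-\frac{\log\cosh(\alpha u/2)-\alpha\log\cosh(u/2)}{\alpha-1},\\
\log\cosh\frac{\alpha u}2=\sum_m\log\Bigl(1+\frac{\alpha^2u^2}{\pi^2m^2}\Bigr).
\end{gather*}
With $y=\pi/u$, there are therefore real numbers $c_k$ such that
\begin{equation}\label{XF}
\begin{gathered}
X(y):=E(\pi/y)-E(0)=\sum_mF(my),\\
F(y)=-\frac2{1+y^2}+\sum_{k=1}^nc_k\log\Bigl(1+\frac{k^2}{y^2}\Bigr).
\end{gathered}
\end{equation}
The even rational function
\[
r=\theta F=\frac{4y^2}{(1+y^2)^2}-2\sum_{k=1}^n\frac{c_kk^2}{k^2+y^2}
\]
has leading term $(y-\mathrm i)^{-2}$ at $y=\mathrm i$, whatever the $c_k$. We show that this pole prevents $\varepsilon$ from being too small.

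\paragraph{Polynomial bounds.}
Let $M=\sup_{y\ge a}y^2|r(y)|$. Put $w=\sqrt{a^2-y^2}$ with $\Re w\ge0$, and $w_k=\sqrt{a^2+k^2}$. The maximum principle in the half-plane $\Re w\ge0$ gives
\begin{equation}\label{BW}
|y^2r(y)|\le M\prod_k\Bigl|\frac{w_k+w}{w_k-w}\Bigr|,\qquad k=1,1,2,\dots,n .
\end{equation}
The square of each factor is $1+4w_k\Re w/|w_k-w|^2$. The product is therefore bounded by a constant when $\Re w\le1/n$. It is also bounded when $|y|\ge n^2$, because $\sum_kw_k=O(n^2)$. On a fixed compact set avoiding $\mathrm i\mathbb Z$ it is $O(n^{2\Re w})$, because the logarithm of the $k$-th factor is at most $2\Re w/k+O(k^{-2})$. We also note that
\begin{equation}\label{rew}
|\Im y|\le\Re\sqrt{a^2-y^2}\le|\Im y|+a ,
\end{equation}
and that this holds for any positive value of $a$.

Let $G_0(u)=y^2r(y)$ with $y=\pi/u$. If $u$ is within $n^{-10}$ of $[0,U]$, then either $|y|\ge n^2$, or $w^2$ is within $Cn^{-4}$ of $(-\infty,0]$ and so $\Re w\le Cn^{-2}$. In either case $|G_0(u)|\le CM$. Cauchy's estimate gives $|G_0'|\le Cn^{10}M$ on $[0,U]$. By \eqref{XF},
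\begin{equation}\label{Ep}
E'(u)=-\frac u{\pi^2}\sum_mm^{-2}G_0(u/m).
\end{equation}
At a maximum point of $|G_0|$ on $[0,U]$, the sum has modulus at least $(2-\pi^2/8)M>3M/4$. It thus keeps one sign, with modulus at least $M/2$, on a subinterval of length $cn^{-10}$. Integrating over that subinterval gives $M\le Cn^{20}\varepsilon$. By \eqref{BW} and \eqref{rew}, on any fixed compact set avoiding $\mathrm i\mathbb Z$,
\begin{equation}\label{crude}
|r(y)|\le C\varepsilon\,n^{20+2a+2|\Im y|}.
\end{equation}

By \eqref{Ep}, the even function $E-E(0)$ is holomorphic and $O(n^{20}\varepsilon)$ on $|u|\le\pi n^{-2}$. Put $u_0=\pi n^{-2-\delta}$. On $[0,u_0]$, this function differs from its Taylor polynomial of the fixed degree $\lceil20/\delta\rceil$ by $O(\varepsilon(u/u_0)^2)$. That polynomial is then $O(\varepsilon)$ on $[0,u_0]$. It has fixed degree and a double zero at $0$, so it too is $O(\varepsilon(u/u_0)^2)$. We conclude that
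\begin{equation}\label{Xb}
|X(y)|\le C\varepsilon\min\{1,(n^{2+\delta}/y)^2\}\qquad(y\ge a).
\end{equation}

\paragraph{A sharper bound on the real axis.}
Put $a_+=ae^\delta$, fix a half-integer $Y>\max\{1,a_+\}$, and let $r_P=P(-\theta)r$. Apply Cauchy's estimate $N$ times, shrinking the neighbourhood by $c/N$ each time. This shows that $P(-\theta)$ costs a factor $(CT)^N=n^{o(1)}$. So $r_P$ is bounded by $\varepsilon n^C$ on a fixed complex neighbourhood of $[a,Ye^\delta]$. Using a neighbourhood of width $1/4$ of the circle, we also get
\begin{equation}\label{circ}
|r_P(y)|\le\varepsilon\,n^{21+2a+2|\Im y|+o(1)}\qquad(|y|=Y).
\end{equation}

Take a regular cut-off $\chi$ supported in $|\log u|\le\delta$ with $\chi(1)=1$, and define
\[
f(u)=\chi(u)\frac{\sin(\frac12T\log u)}{\pi\log u},\qquad\text{so that}\qquad\tilde f(s)=\frac1{2\pi}\int_{-T/2}^{T/2}\tilde\chi(s+\mathrm i\tau)\,d\tau .
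\]
Lemma~\ref{l2} applies with $B=O(1)$. Let $S$ be its sum over odd integers, which vanishes beyond $e^\delta$. Write $(f\star g)(y)=\int_0^\infty f(y/y')g(y')\,dy'/y'$.

Since $F$ and $X$ are $O(y^{-2})$ at infinity, \eqref{XF} inverts to $F(y)=\sum_m\mu(m)X(my)$. Convolution commutes with $\theta$ and with dilations, so
\[
f\star r_P=(\theta S)\star X .
\]
For $y\in[a_+,Y]$, the right side involves $X(y')$ only for $y'\ge a$. Lemma~\ref{l2} and \eqref{Xb} bound it by
\[
C\varepsilon\int_a^\infty\min\Bigl\{1,\frac{n^{4+2\delta}}{y'^2}\Bigr\}\bigl(n^{o(1)}y'^\sigma+n^{-K}y'^{3/2}\bigr)\frac{dy'}{y'}\le\varepsilon\,n^{(2+\delta)\sigma+o(1)},
\]
where we take $K=4$.

The left side is the Mellin inversion integral at $u=1$ of $u\mapsto\chi(u)r_P(y/u)$, taken along the imaginary axis and truncated at height $T/2$. This function is regular of size $\varepsilon n^C$. By \eqref{small}, the truncation error is a negligible multiple of $\varepsilon$. As $r_P$ is even,
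\begin{equation}\label{slit}
|r_P(y)|\le\varepsilon\,n^{(2+\delta)\sigma+o(1)}\qquad(y\in\mathbb R,\ a_+\le|y|\le Y).
\end{equation}

\paragraph{Comparison with the pole.}
The function
\[
\Phi(y)=r_P(y)\prod_{1\le k<Y}(k^2+y^2)^{N+2}
\]
is holomorphic on $|y|\le Y$. The product is bounded by $n^{o(1)}$ there, so $\Phi$ satisfies \eqref{circ} and \eqref{slit}. Since $P$ is monic, the leading term of $r$ at $\mathrm i$ gives
\[
|\Phi(\mathrm i)|=(N+1)!\,2^{N+2}\prod_{2\le k<Y}(k^2-1)^{N+2}\ge1 .
\]

On the disc $|y|<Y$ slit along $\pm[a_+,Y)$, consider the subharmonic function
\[
\log|\Phi(y)|-2L\,\Re\sqrt{a_+^2-y^2}-\log\varepsilon .
\]
On the slits it is at most $((2+\delta)\sigma+o(1))L$, by \eqref{slit}. On the circle it is at most $(21+2a+o(1))L$, by \eqref{circ} and \eqref{rew}. Let $\omega_Y$ be the harmonic measure of the circle at $\mathrm i$. Evaluating at $\mathrm i$, the two-constants theorem gives
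\[
\frac{\log\varepsilon}L\ge-2\sqrt{1+a_+^2}-(2+\delta)\sigma-(21+2a)\,\omega_Y-o(1).
\]
The positive harmonic function $\Re(a_+^2-y^2)^{1/4}$ is at least $(Y^2-a_+^2)^{1/4}/\sqrt2$ on the circle. Hence $\omega_Y=O(Y^{-1/2})$. Letting $n\to\infty$, then $Y\to\infty$, and finally $\delta\to0$ completes the proof of Theorem~\ref{t2}.\qed

\section{Explicit approximations}\label{s6}

Because $0\le H\le1$, a non-negative $R$ of the form \eqref{R} gives bounds in both directions. Let $P_n$ be the Legendre polynomial and put
\[
K_n(v)=\Bigl(\frac{P_n'(\sqrt{1-v})}{P_n'(1)}\Bigr)^2 .
\]
This is a polynomial of degree $n-1$, non-negative on $[0,1]$. We have
\[
\frac{P_n'(\sqrt{1-v})}{P_n'(1)}={}_2F_1\Bigl(\frac{1-n}2,\frac{n+2}2;2;v\Bigr),
\]
and Clausen's identity~\cite{AAR} for the square gives
\[
K_n(v)={}_3F_2\bigl(1-n,\,n+2,\,\tfrac32;\,2,\,3;\,v\bigr)=1-\sum_{k=2}^nk\,\gamma_{n,k}\,v^{k-1}.
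\]
Consequently, with $f_k$ as in \eqref{fk},
\[
R:=f_1-\sum_{k=2}^n\gamma_{n,k}f_k=x\int_x^1K_n(v)\frac{dv}v\ge0 .
\]
It follows that
\[
0\le\T R\le\int_0^\infty R\,dt=\int_0^1K_n(v)\,dv=1-\sum_{k=2}^n\gamma_{n,k}.
\]
Finally, $\int_{-1}^1P_n'(\xi)^2d\xi=n(n+1)$ and $P_n'(1)=n(n+1)/2$, so
\[
\int_0^1K_n(v)\,dv=\frac2{P_n'(1)^2}\int_0^1\xi\,P_n'(\xi)^2d\xi\le\frac4{n(n+1)} .
\]
Integrating $\T R(h(\mathbf x))$ over $\mathbf x$ proves Theorem~\ref{t3}.\qed

For example,
\begin{align*}
0&\le\s_q-\tfrac54\s_q(2)+\tfrac{25}{48}\s_q(3)\le\tfrac{13}{48},\\
0&\le\s_q-\tfrac94\s_q(2)+\tfrac{35}{16}\s_q(3)-\tfrac{49}{64}\s_q(4)\le\tfrac{11}{64}.
\end{align*}
The midpoint of the interval in Theorem~\ref{t3} is an affine estimate with error at most $2/(n(n+1))$. For $n=2,3,4,5,11$ this is at most $0.334$, $0.167$, $0.1$, $0.067$ and $0.016$. Each value is below the corresponding bound of~\cite{FV}, whose controlled estimates use no constant term. By Theorem~\ref{t1} the order $n^{-2}$ is optimal, although the constant $2$ is not.

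\section{Conclusion}

Reconstructing the entropy density of an arbitrary shift-invariant quasi-free state to accuracy $\varepsilon$ requires R\'enyi orders up to $(1+o(1))\sqrt{\kappa/\varepsilon}$, and these suffice. At non-zero temperature the exponent $2$ improves to $1+2\sqrt{1+\pi^2/U^2}$. This behaves like $2\pi/U$ at high temperature and tends to $3$ at low temperature, so the limits $n\to\infty$ and $U\to\infty$ do not commute for the exponent. By Lemma~\ref{l1}, the lower bounds apply to every extrapolation method. For finite $U$ they hold already for finite-range hopping Hamiltonians, provided the range may depend on $n$.

All the upper bounds are pointwise inequalities between the functions $\varphi_k$. They therefore also apply, per mode, to any finite Fermionic Gaussian state whose modular energies obey the relevant bound, including states with pairing and reduced states of subsystems. We have assumed exact R\'enyi data. The coefficients $\gamma_{n,k}$ become exponentially large, so noisy data require a separate analysis. We have not determined the factor $n^{o(1)}$ in Theorem~\ref{t2}.

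\end{document}
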